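\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\Om}{\Omega^{\Spinc}}
\newcommand{\IO}{\widehat{I\Omega}{}}
\newcommand{\hK}{\widehat K}
\newcommand{\hP}{\widehat\Phi}
\newcommand{\G}{\mathcal G}
\newcommand{\hG}{\widehat{\mathcal G}}
\newcommand{\cT}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\RZ}{\mathbb R/\mathbb Z}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Fil}{Fil}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
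\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{The Twisted Anomaly Map:\\ Exact Range of Injectivity, Kernel and Image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han and Li constructed a homomorphism from the differential twisted $K$-theory of a manifold $X$ to the even-degree groups of the differential Anderson dual of twisted $\Spinc$-bordism. We extend this twisted anomaly map to all degrees $n$ and determine exactly when it is injective, for every twist. For connected $X$, it is split injective if $n\ge\dim X$ and is never injective if $n\le\dim X-2$. For $n=\dim X-1$ it is injective unless $X$ is closed and orientable and the twist is torsion, in which case its kernel is a circle. We also describe the kernel and the image in every degree. The main step is a representability theorem for twisted $K$-homology with an optimal dimension bound. It is proved using the manifold of lines in the kernels of a twisted family of Fredholm operators.
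\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines how much of a differential twisted $K$-class is remembered by its anomaly. Throughout, $X$ is a connected smooth manifold without boundary, of dimension $d$, with the homotopy type of a finite CW complex. We fix a bundle gerbe $\hG$ on $X$ with connection and curving, with underlying gerbe $\G$ and curvature $H$. We write $\IO^n(X,\hG)$ for the differential Anderson dual $(\widehat{I\Omega^{\Spinc}_{\mathrm{dR}}})^n(X,\hG)$ of Han and Li \cite{HL}. Their twisted anomaly map is a homomorphism
\begin{equation}\label{eq:Phi}
\hP^n\colon \hK^n(X,\hG^{-1})\longrightarrow \IO^n(X,\hG),
\end{equation}
defined for even $n$, where $\hK^n=\hK^0$. We define it for odd $n$ as well, and find its kernel and image.

\subsection{Background}

Freed and Hopkins \cite{FH} conjecture that Anderson duals of bordism theories classify reflection-positive invertible field theories up to deformation. Yamashita and Yonekura \cite{YY} refined these groups to differential ones, whose elements consist of a partition function and its curvature. In the program of Stolz and Teichner \cite{ST}, $K$-classes on $X$ correspond to $1|1$-dimensional supersymmetric field theories over $X$. A map such as \eqref{eq:Phi} can therefore be read as sending a theory to its anomaly.

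Without a twist, this map was studied by Yamashita \cite{Ya}, who identified its deformation class. Han and Li constructed the twisted target and proved that reduced eta-invariants give a well-defined homomorphism \eqref{eq:Phi} \cite[\S4.3]{HL}. They do not address its kernel or its image.

It is a familiar principle that eta-invariants detect differential $K$-classes when cycles of \emph{all} dimensions are allowed. See \cite{APS,Lo,BM,SS} for the untwisted case and \cite{FR} for twisted $K$-characters. The map \eqref{eq:Phi} sees much less. It uses cycles of the single dimension $n-1$, and they carry no auxiliary vector bundles. Its kernel is governed by a Steenrod problem: which twisted $K$-homology classes are fundamental classes of twisted $\Spinc$-manifolds of a prescribed dimension?

Without a twist, one can attack this problem with the first cobordism Chern class of Conner and Floyd \cite{CF}. For a non-torsion twist there are no nonzero twisted vector bundles of finite rank, so that construction is not available. Wang \cite{Wa} studied geometric cycles for twisted $K$-homology, with bundles and of unrestricted dimension. Twisted versions of the Hopkins--Hovey theorem \cite{HH} were announced in \cite{Kh,HJ}. They invert the Bott class, and so do not control the dimension either.

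\subsection{Main Results}

The first theorem settles injectivity for every manifold, every twist and every degree.

\begin{thm}\label{thm:A}
Let $n\ge0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $n\ge d$, then $\hP^n$ is a split injection of abelian groups. So is the induced map on deformation classes,
$\Phi^n\colon K^n(X,\G^{-1})\to (I\Om)^n(X,\G)$.
\item If $n=d-1$, then $\hP^n$ is injective, unless $X$ is closed and orientable and $\G$ is torsion. In that case $\ker\hP^n\cong\RZ$.
\item If $n\le d-2$, then $\ker\hP^n$ contains an infinite-dimensional real vector space.
\item For every $n$, one has $\hP^n(x)=0$ if and only if $f^*x=0$ for all smooth maps $f\colon Y\to X$ from connected manifolds of finite homotopy type with $\dim Y\le n$.
\end{enumerate}
\end{thm}

For example, on a manifold of even dimension $d$, a class in $\hK^0(X,\hG^{-1})$ is determined by its reduced eta-invariants on closed $(d-1)$-manifolds over $X$.

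We next describe the image. A closed $\Spinc$-manifold $P$ of even dimension $r$ acts by dimensional reduction, $y\mapsto[P]y$, from $\IO^{n}$ to $\IO^{n-r}$. Let $\ind(P)$ be the index of its Dirac operator. Put $u=[\C\mathrm P^1]$, so that $\ind(u)=1$. Call $y$ \emph{multiplicative} if $[P]y=0$ whenever $\ind(P)=0$. Let $\mathrm{Mult}^n(X,\hG)\subset\IO^n(X,\hG)$ be the group of such elements.

\begin{thm}\label{thm:B}
For $n\ge 0$ there is an integer $j_0$, depending only on $n$ and $d$, such that
\[
\im\hP^n=u^j\cdot\mathrm{Mult}^{n+2j}(X,\hG)\qquad\text{for all }j\ge j_0 .
\]
The anomaly maps induce an isomorphism
\[
\hK^n(X,\hG^{-1})\;\cong\;\varprojlim\bigl(\mathrm{Mult}^{n}(X,\hG)\xleftarrow{\,u\,}\mathrm{Mult}^{n+2}(X,\hG)\xleftarrow{\,u\,}\cdots\bigr).
\]
\end{thm}

One cannot take $j_0=0$ in general, even for $n\ge d$ (Remark~\ref{rmk:counter}). We do not determine the least possible $j_0$.

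Both theorems rest on the following answer to the Steenrod problem. Let
\[
\alpha_m\colon\Om_m(X,\G)\longrightarrow K_m(X,\G)
\]
be the twisted Atiyah--Bott--Shapiro orientation.

\begin{thm}\label{thm:C}
The map $\alpha_m$ is split surjective for all $m\ge d-1$. The map $\alpha_{d-2}$ is surjective, unless $X$ is closed and orientable and $\G$ is torsion. In that case $\coker\alpha_{d-2}\cong\Z$.
\end{thm}

The range cannot be enlarged: for $d\geq 2$, the map $\alpha_{d-3}$ misses the fundamental class of the sphere in $X=S^{d-1}\times\R$.

To prove Theorem~\ref{thm:C}, we represent the Poincar\'e dual of a class by a twisted Fredholm family $F$ and form the manifold of all lines in the kernels of $F$. This is the classical resolution of a degeneracy locus, used by Porteous \cite{Po}. Degeneracy loci of Fredholm families were studied by Koschorke \cite{Ko} and, for twisted $K$-theory, by Atiyah and Segal \cite{AS2}, as a source of cohomology classes. Here the tautological line makes the resolution a twisted $\Spinc$-manifold of dimension two less than the base. The point is that its fundamental class recovers the given class up to terms of higher skeletal filtration, whatever the twist.

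The plan is as follows. Section~2 collects the standard facts we use and defines the anomaly map in odd degrees. Section~3 proves Theorem~\ref{thm:C} and derives a uniform statement about $\ker\alpha_m$. Section~4 proves Theorems~\ref{thm:A} and~\ref{thm:B}.

\section{Twisted \texorpdfstring{$K$}{K}-homology and the anomaly map}

For an abelian group $A$ we write $A^\vee=\Hom(A,\RZ)$. We identify $K$-groups of the same parity by Bott periodicity.

\subsection{Review of twisted bordism and twisted \texorpdfstring{$K$}{K}-homology}

For an oriented manifold $M$, let $\G_M$ be the $\Spinc$-gerbe of $TM$. As in \cite[\S4.2]{HL}, a $\G$-twisted $\Spinc$-structure on $f\colon M\to X$ is a rank one module $J$ over $\G_M^{-1}\otimes f^*\G$. Equivalently, it is a spinor module $S^c$ over $f^*\G$. The bordism groups of closed manifolds with such a structure are $\Om_m(X,\G)$. They are finitely generated, and so are the groups $K_m(X,\G)$.

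A \emph{geometric chain} $C$ is a compact twisted $\Spinc$-manifold $M$ over $X$ with a metric and a compatible connection on $S^c$. It carries a $2$-form $\kappa$ with $\dd\kappa=f^*H$. For a form $\sigma$ on $X$ put
\[
\langle\sigma,C\rangle=\int_M f^*\sigma\wedge\widehat A(TM)\wedge e^{\kappa}.
\]
We use four standard facts.

\begin{enumerate}[label=(K\arabic*)]
\item \emph{Orientation} \cite{Wa,ABG}. The map $\alpha$ comes from a map of parametrized spectra. It is thus a transformation of homology theories on spaces over $X$, and it factors through twisted connective $K$-homology $ku_*$. For an even-dimensional closed $\Spinc$-manifold $P$ one has $\alpha([P]z)=\ind(P)\alpha(z)$.

\item \emph{Poincar\'e duality} \cite{CW,Wa,MS}. For an oriented $e$-manifold $Y$ with a gerbe $\G$,
\[
K_m(Y,\G)\cong K_c^{e-m}(Y,\G_Y^{-1}\otimes\G),
\]
naturally for open inclusions. Suppose that $Z$ is closed, $\pi\colon Z\to Y$ is complex oriented, and $J$ is a rank one module over $\pi^*(\G_Y^{-1}\otimes\G)$. Then $(Z,\pi,J)$ is a twisted $\Spinc$-manifold, and $\alpha[Z,\pi,J]$ is dual to the Gysin image $\pi_!J$. Gysin maps are normalized to agree with holomorphic direct images.

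For a closed twisted $\Spinc$-manifold $f\colon M\to X$ of dimension $m$, cap products with the fundamental classes identify $\alpha\colon\Om_{m-q}(M,f^*\G)\to K_{m-q}(M,f^*\G)$ with the \emph{untwisted} orientation $\Omega^q_{\Spinc}(M)\to K^q(M)$. The identification is linear over $\Om_*(\mathrm{pt})$.

\item \emph{Universal coefficients} \cite{RS}. The Kronecker pairing maps $K^n(X,\G^{-1})$ onto $\Hom(K_n(X,\G),\Z)$, with kernel the torsion subgroup. The linking pairing
\[
\Tors K^n(X,\G^{-1})\times\Tors K_{n-1}(X,\G)\longrightarrow\RZ
\]
is perfect. If $z$ is the Bockstein of $w\in K_n(X,\G;\Z/k)$, this pairing sends $(\xi,z)$ to $\frac1k\langle\xi,w\rangle$.

\item \emph{Index theorems}. For a closed $n$-chain $C$ and $\xi\in K^n(X,\G^{-1})$, one has $\langle\xi,\alpha[C]\rangle=\langle\ch\xi,C\rangle$. Signs in odd degrees are fixed by taking the product with $S^1$.

Let $W$ be an even-dimensional chain whose boundary consists of $k$ identical copies of a chain, and let $\overline W$ be obtained by identifying these copies. The twist is torsion on $\overline W$, since it equals $W_3$ of the descended tangent bundle. Represent the pullback of $\xi\in K^0(X,\G^{-1})$ to $\overline W$ by finite rank modules. Then $\langle\xi,\alpha[W]\rangle\in\Z/k$ is the Atiyah--Patodi--Singer index, modulo $k$, of the coupled Dirac operator on $W$ \cite{FM,Hi}.
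\end{enumerate}

The Chern character is a real isomorphism. So (K3) and (K4) identify the cohomology of $\dd+H$ in parity $n$ with $\Hom(K_n(X,\G),\R)$, and the image of $\ch$ with $\Hom(K_n(X,\G),\Z)$. We call the values of this homomorphism the \emph{periods} of a closed form $\sigma$. Its period on $\alpha[C]$ is $\langle\sigma,C\rangle$.

\subsection{Review of the anomaly map}

An element of $\IO^n(X,\hG)$ is a pair $(\omega,h)$ \cite[\S\S3.4, 4.2]{HL}. Here $\omega$ is a form of total degree $n$ with coefficients in
\[
N^\bullet_{\Spinc}=\Hom(\Om_\bullet(\mathrm{pt}),\R)=\R[\zeta,p_1,p_2,\dots],
\]
closed under $D_H=\dd+H\wedge\partial_\zeta$. The component $h$ amounts to an additive, isomorphism invariant $\RZ$-valued function on closed geometric $(n-1)$-chains. It satisfies $h(\partial B)\equiv\langle\cw(B),\omega\rangle$ for every $n$-chain $B$, where the right side is the Chern--Weil integral with $\zeta$ replaced by $\kappa$.

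The pairs with $\omega=0$ form the group $\Om_{n-1}(X,\G)^\vee$. The quotient $\IO^n/\im a$ is the topological Anderson dual, and there is an exact sequence
\begin{equation}\label{eq:IOses}
0\to(\Tors\Om_{n-1}(X,\G))^\vee\to(I\Om)^n(X,\G)\to\Hom(\Om_n(X,\G),\Z)\to0 .
\end{equation}
The right map integrates $\omega$ over closed chains. On the left, the class of $(0,h)$ corresponds to the restriction of $h$ to the torsion subgroup.

We need only two properties of $\hK^0$, both of which enter the construction in \cite[\S4.3]{HL}. Our results hold for any model with these properties. First, $\hK^0$ is a differential extension. That is, for even $n$ there is a natural exact sequence
\begin{equation}\label{eq:Kses}
K^{n-1}(X,\G^{-1})\xrightarrow{\ch}\frac{\Omega^{[n-1]}(X)}{\im(\dd+H)}\xrightarrow{a}\hK^n(X,\hG^{-1})\xrightarrow{I}K^n(X,\G^{-1})\to0
\end{equation}
and a natural curvature $R$ with $Ra=\dd+H$ and $[R(x)]=\ch I(x)$. Here $\Omega^{[i]}$ denotes forms of the parity of $i$. A class is \emph{flat} if $R(x)=0$. Second, on compact manifolds with torsion twist, $\hK^0$ is naturally Park's group \cite{Pa}. Its elements are represented by finite rank data $(V^\pm,\nabla^\pm,\rho)$, with curvature $\ch(\nabla^+)-\ch(\nabla^-)-(\dd+H)\rho$, and $a(\rho)=(0,0,-\rho)$.

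Let $x\in\hK^0(X,\hG^{-1})$ and let $C$ be a closed chain of odd dimension. Represent $f^*x$ by finite rank data, and let $D^\pm$ be the Dirac operators on $S^c\otimes V^\pm$. Han and Li set
\begin{equation}\label{eq:h}
h_x(C)=\bar\eta(D^+)-\bar\eta(D^-)-\int_M\widehat A(TM)\,e^\kappa\rho\ \in\RZ .
\end{equation}
They prove that for even $n$ the formula
\begin{equation}\label{eq:def}
\hP^n(x)=\bigl(\{R(x)\otimes\widehat Ae^\zeta\}^{(n)},\,h_x\bigr)
\end{equation}
defines a homomorphism. The braces select total degree $n$, and $h_x$ is restricted to $(n-1)$-chains. The map is natural in $X$, and
\begin{equation}\label{eq:ha}
h_{a(\rho)}(C)\equiv\langle\rho,C\rangle .
\end{equation}
Hence $\hP^n$ maps $\im a$ into $\im a$ and induces the map $\Phi^n$ of Theorem~\ref{thm:A}.

Dimensional reduction along an even-dimensional $P$ is a special case of the multiplication in \cite[\S3.6]{HL}. It sends $(\omega,h)$ to $(\omega\star[P],\,h(P\times-))$, where $(\varphi\star[P])(Q)=\varphi(P\times Q)$ on coefficients. It depends only on the bordism class of $P$. We have
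\begin{equation}\label{eq:mult}
[P]\,\hP^{n+\dim P}(x)=\ind(P)\,\hP^n(x).
\end{equation}
For the forms this is the index formula on $P$. For the eta-invariants, one has $\eta(D_{P\times M})=\ind(P)\eta(D_M)$ \cite{APS}. Moreover $\dim\ker D_{P\times M}=\dim\ker D_P\cdot\dim\ker D_M$, and $\dim\ker D_P\equiv\ind(P)$ modulo $2$. Hence $\bar\eta(D_{P\times M})\equiv\ind(P)\bar\eta(D_M)$ modulo $\Z$.

\subsection{The anomaly map in odd degrees}

We use the usual suspension model for the odd group. Let $S^1=\RZ$, with coordinate $t$.

\begin{defi}
For odd $n$, let $\hK^n(X,\hG^{-1})$ consist of those $\tilde x\in\hK^0(S^1\times X,\hG^{-1})$ which vanish on $\{0\}\times X$ and have curvature $\dd t\wedge\sigma$ with $\sigma\in\Omega^{\mathrm{odd}}(X)$. Writing $x$ for $\tilde x$ regarded as an odd class, put
\[
R(x)=\sigma,\qquad a(\rho)=a(-\dd t\wedge\rho),\qquad h_x(C)=-h_{\tilde x}(S^1\times C).
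\]
Let $I(x)$ be $I(\tilde x)$, which lies in the summand $K^{-1}(X,\G^{-1})$. Define $\hP^n$ by \eqref{eq:def}.
\end{defi}

The sequence \eqref{eq:Kses} remains exact. Indeed, a class in $K^{-1}(X,\G^{-1})$ has a lift to $\hK^0(S^1\times X,\hG^{-1})$ with curvature of the required shape. Subtracting the pullback of its flat restriction to $\{0\}\times X$ shows that $I$ is onto. If $\tilde x=a(\beta)$, put $\rho=-\int_{S^1}\beta$. Then $\beta+\dd t\wedge\rho$ is closed with zero fibre integral, so it is cohomologous to the pullback of a form $\gamma$. Restriction to $\{0\}\times X$ gives $a(\gamma)=0$, whence $x=a(\rho)$. Exactness at the form term follows because $\ch$ commutes with suspension.

Since $\partial(S^1\times B)=-S^1\times\partial B$, the pair \eqref{eq:def} lies in $\IO^n(X,\hG)$. Formulas \eqref{eq:ha} and \eqref{eq:mult} follow from the even case. From now on $n$ has either parity.

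\section{Twisted \texorpdfstring{$\Spinc$}{Spin-c}-manifolds from Fredholm families}

The proof of Theorem~\ref{thm:C} has three steps. In Section~\ref{sec:zero} we attach a manifold to a twisted Fredholm family. In Section~\ref{sec:class} we compute its $K$-class to leading order. In Section~\ref{sec:rep} we deduce the theorem, first for orientable $X$ and then in general. Section~\ref{sec:ker} applies the construction to $\ker\alpha$.

\subsection{The manifold of zero modes}\label{sec:zero}

Let $Y$ be any manifold without boundary and $\cT$ a gerbe on $Y$. Choose a smooth principal $\mathrm{PU}(\mathcal H)$-bundle, in the norm topology, whose lifting gerbe is stably isomorphic to $\cT^{-1}$. It determines a $\cT^{-1}$-module $E$ of separable Hilbert spaces. The projectivization $\mathbb P(E)$ and the bundle $\End(E)$ of bounded operators are ordinary bundles over $Y$.

A \emph{family} is a norm continuous section $F$ of $\End(E)$ that is Fredholm everywhere and equals $1$ outside a compact set. Homotopy classes of families form the group $K^0_c(Y,\cT^{-1})$, with composition as the sum \cite{Ro,AS1}. Complex conjugation identifies this group with $K^0_c(Y,\cT)$, and we write $[F]$ for the class in the latter. Thus a map $V\to W$ of finite rank modules has the class $V^*-W^*$. Let $K^0_c(Y,\cT)_0$ be the subgroup of classes whose index is zero at every point.

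Let $\ell$ be the tautological line on $\mathbb P(E)$. Its dual $\ell^*$ is a rank one module over the pullback of $\cT$, while $\Hom(\ell,E)$ is an ordinary Hilbert bundle. A family defines the section $(y,\ell)\mapsto F_y|_\ell$ of $\Hom(\ell,E)$. Its zero set is
\[
Z(F)=\{(y,\ell)\in\mathbb P(E):\ell\subset\ker F_y\}\xrightarrow{\ \pi\ }Y .
\]

\begin{defi}
A family is \emph{regular} if it is smooth, has index zero, and this section is transverse to the zero section.
\end{defi}

\begin{lem}\label{lem:reg}
Let $S\subset Y$ be a properly embedded submanifold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every family of index zero is homotopic to a regular family whose restriction to $S$ is regular. Homotopic regular families are joined by a regular family on $Y\times[0,1]$ that is constant near the ends.
\item If $F$ is regular, then $Z(F)$ is a closed manifold of dimension $\dim Y-2$, and $\pi$ has a canonical complex orientation. If $F|_S$ is also regular, then $\pi$ is transverse to $S$, and $Z(F|_S)=\pi^{-1}(S)$ with the induced complex orientation.
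\end{enumerate}
\end{lem}

\begin{proof}
For any norm continuous Fredholm section, $\pi$ is proper. Indeed, let $y_i\to y$ and let $v_i\in\ker F_{y_i}$ be unit vectors. In a local trivialization $F_yv_i\to0$. As $F_y$ has closed range and finite-dimensional kernel, a subsequence of $(v_i)$ converges. In particular $Z(F)$ is compact.

At a zero, the derivative of the section along the fibre of $\mathbb P(E)$ is
\[
D^v\colon\Hom(\ell,\ell^\perp)\longrightarrow\Hom(\ell,E_y),\qquad\phi\longmapsto F_y\phi .
\]
It is complex linear, and it is Fredholm of complex index $-1$ when $F$ has index zero.

(a) The Fredholm condition is open, so we can make $F$ smooth with a partition of unity. Every element of $\Hom(\ell,E_y)$ is the restriction of a smooth compactly supported section of $\End(E)$. By compactness, there are finitely many such sections $A_1,\dots,A_q$ whose restrictions span $\coker D^v$ over $\R$ at every point of $Z(F)$. By properness, the same holds for $F_t=F+\sum t_iA_i$ when $t$ lies in a small ball $B\subset\R^q$.

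It follows that $\bigcup_{t\in B}Z(F_t)\times\{t\}$ is a finite-dimensional manifold, and so is its part over $S$. By Sard's theorem their projections to $B$ have a common regular value $t$. Then $F_t$ and $F_t|_S$ are regular. For a homotopy that is constant and regular near the ends, use the same argument with the $A_i$ supported away from the ends.

(b) Choose a splitting $T\mathbb P(E)|_{Z(F)}=\pi^*TY\oplus\Hom(\ell,\ell^\perp)$. The full derivative $(D^h,D^v)$ is onto and has real index $\dim Y-2$. This gives the first claim.

Choose a complex linear bundle map $A\colon\underline\C^q\to\Hom(\ell,E)$ over $Z(F)$ such that $(D^v,A)$ is onto. The Fredholm operators
\[
\bigl(tD^h,\;D^v,\;(1-t)A\bigr),\qquad 0\le t\le1,
\]
are all onto, so their kernels form a vector bundle over $Z(F)\times[0,1]$. Comparing the two ends gives
\[
TZ(F)\oplus\underline\C^q\cong\pi^*TY\oplus\ker(D^v,A).
\]
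This is a complex orientation of $\pi$. Two choices $A,A'$ give the same orientation, as one sees by comparing both with $A\oplus A'$.

If $F|_S$ is regular, the operators remain onto when $TY$ is replaced by $TS$. For each $t$, the kernel then maps onto the normal bundle of $S$, and the kernel of this map is the corresponding kernel for $F|_S$. This proves the last assertion.
\end{proof}

By the lemma, the bordism class of $(Z(F),\pi,\ell^*)$ depends only on $[F]$. We obtain a map of sets
\[
T_Y\colon K^0_c(Y,\cT)_0\longrightarrow K^0_c(Y,\cT)_0,\qquad T_Y[F]=\pi_!(\ell^*).
\]
Its values have index zero because $\pi$ misses a point in each component of $Y$. It commutes with extension from open subsets, since extending $F$ by $1$ does not change $Z(F)$. It commutes with restriction to properly embedded submanifolds, by Lemma~\ref{lem:reg} and transverse base change for Gysin maps.

\subsection{The \texorpdfstring{$K$}{K}-class of the manifold of zero modes}\label{sec:class}

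\begin{lem}\label{lem:cell}
For $Y=\R^k$, the map $T_Y$ is the identity.
\end{lem}

\begin{proof}
Trivialize $\cT$ and $E$. The extension map $K^0_c(\R^k)\to K^0(S^k)$ is injective, so it suffices to treat $Y=S^k$ without twist.

Write the given class as $V^*-W^*$, where $V$ and $W$ are vector bundles of the same rank $r\ge1$. Choose $\phi\colon V\to W$ such that the induced section of $\Hom(\ell,W)$ over $p\colon\mathbb P(V)\to S^k$ is transverse to zero. By Kuiper's theorem, $V\oplus\mathcal H$ and $W\oplus\mathcal H$ are trivial. Hence $F=\phi\oplus1$ is a regular family representing the class.

The manifold $Z(F)$ is the zero set $i\colon Z\hookrightarrow\mathbb P(V)$ of this section. Its complex orientation is that of $p\circ i$, because $D^v$ is the identity on $\Hom(\ell,\mathcal H)$. The Koszul complex gives
\[
i_!(\ell^*)=\sum_{j=0}^r(-1)^j\,p^*\Lambda^jW^*\otimes\ell^{\,j-1}.
\]
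By the cohomology of line bundles on projective space, $p_!(\ell^{-1})=V^*$, $p_!(1)=1$, and $p_!(\ell^j)=0$ for $1\le j\le r-1$. Therefore $\pi_!(\ell^*)=V^*-W^*$.
\end{proof}

This local computation suffices for all twists, because a gerbe is trivial on each simplex.

\begin{lem}\label{lem:unip}
On $K^0_c(Y,\cT)_0$, the $(\dim Y)$-fold iterate of the map $x\mapsto x-T_Yx$ is zero.
\end{lem}

\begin{proof}
Choose a smooth triangulation of $Y$. For $k\ge1$ let $U_k$ be the complement of the $(k-1)$-skeleton. Then $S_k=U_k\setminus U_{k+1}$ is the disjoint union of the open $k$-simplices, and it is properly embedded in $U_k$. No component of $U_k$ is compact, so all classes in $K^0_c(U_k,\cT)$ have index zero.

Let $\Fil^k$ be the image of $K^0_c(U_k,\cT)$ in $K^0_c(Y,\cT)$. The exact sequence of the pair formed by $Y$ and its vertices shows that $\Fil^1=K_c^0(Y,\cT)_0$. Also $\Fil^{\dim Y+1}=0$.

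Let $x\in\Fil^k$ come from $x'\in K_c^0(U_k,\cT)$. By Lemma~\ref{lem:cell}, the class $x'-T_{U_k}x'$ restricts to zero on each open $k$-simplex, hence on $S_k$. The sequence
\[
K^0_c(U_{k+1},\cT)\longrightarrow K^0_c(U_k,\cT)\longrightarrow K^0_c(S_k,\cT)
\]
is exact. Extending to $Y$, we conclude that $x-T_Yx\in\Fil^{k+1}$.
\end{proof}

\subsection{Representability in the optimal range}\label{sec:rep}

\begin{prop}\label{prop:or}
Let $Y$ be an oriented $e$-manifold with a gerbe $\G$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The image of $\alpha_{e-2}\colon\Om_{e-2}(Y,\G)\to K_{e-2}(Y,\G)$ consists exactly of the classes whose Poincar\'e dual has index zero.
\item For the open subsets $U\subset Y$ there are homomorphisms $s_U\colon K_{e-1}(U,\G)\to\Om_{e-1}(U,\G)$ that commute with inclusions and satisfy $\alpha s_U=\mathrm{id}$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\cT=\G_Y^{-1}\otimes\G$, and identify the two sides of the duality in (K2). Then $\mathcal Z[F]=[Z(F),\pi,\ell^*]$ is a twisted $\Spinc$-bordism class, and $\alpha\mathcal Z=T$.

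(a) Let $x_0$ have index zero, and put $x_{i+1}=x_i-T_Yx_i$. By Lemma~\ref{lem:unip}, $x_e=0$. Hence $x_0=\alpha\bigl(\sum_{i<e}\mathcal Zx_i\bigr)$. Conversely, an $(e-2)$-manifold over $Y$ misses a point in each component, so its dual class has index zero.

(b) Work on $U\times\R$, with $E$ pulled back from $Y$. Every family has index zero, so we have a map
\[
\mathcal Z\colon K_{e-1}(U,\G)\cong K_c^0(U\times\R,\cT)\longrightarrow\Om_{e-1}(U\times\R,\G)\cong\Om_{e-1}(U,\G).
\]
Two regular families $F,F'$ can be translated along $\R$ until their supports are disjoint. Then $Z(FF')=Z(F)\sqcup Z(F')$. So here $\mathcal Z$ and $T$ are homomorphisms. By Lemma~\ref{lem:unip}, $1-T$ is nilpotent, and so $T$ is invertible. Put $s_U=\mathcal ZT^{-1}$. Both $\mathcal Z$ and $T$ commute with open inclusions, and hence so does $s_U$.
\end{proof}

For non-orientable manifolds we need an additional input at the prime $2$. It is the $\Spinc$ analogue of the twisted Anderson--Brown--Peterson splitting of Hebestreit and Joachim \cite{HJ}, and we follow their argument.

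\begin{lem}\label{lem:abp}
For every $m$, the map $\Om_m(X,\G)\to ku_m(X,\G)$ is split surjective after localization at $2$.
\end{lem}

\begin{proof}
By \cite{ABP} and \cite[Ch.~XI]{St}, there is a $2$-local equivalence
\[
M\Spinc\longrightarrow\bigvee_L\Sigma^{4|L|}ku\vee\bigvee_i\Sigma^{|z_i|}H\Z/2 ,
\]
where $L$ runs over partitions. Its components are Thom classes multiplied by characteristic classes. These are lifts $\pi^L\in ku^{4|L|}(B\mathrm{SO})$ of the $K$-theoretic Pontryagin classes, with $\pi^\emptyset=1$, and polynomials $z_i$ in the Stiefel--Whitney classes.

All these characteristic classes are defined for stable oriented bundles. So they can be evaluated on the stable normal bundle of a twisted $\Spinc$-manifold and capped with its fundamental class. This gives a transformation of homology theories on spaces over $X$,
\[
\Om_m(-,\G)\longrightarrow\bigoplus_L ku_{m-4|L|}(-,\G)\oplus\bigoplus_iH_{m-|z_i|}(-;\Z/2).
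\]
It is a $2$-local isomorphism on a point, hence on $X$ by induction over cells. Its component for $L=\emptyset$ is the map in question.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose first that $X$ is oriented. For $m\ge d-1$, apply Proposition~\ref{prop:or}(b) to $X\times\R^{m-d+1}$.

By Proposition~\ref{prop:or}(a), $\coker\alpha_{d-2}$ is the image of the index map $K^0_c(X,\G_X^{-1}\otimes\G)\to\Z$. This image is zero if $X$ is not compact. Let $X$ be closed, and note that $\G_X$ is torsion. If a class has index $r$, the degree three part of the equation saying that its twisted Chern character is closed gives $r[H]=0$. So the image is zero if $\G$ is not torsion. If $\G$ is torsion, there is a nonzero module of finite rank \cite{AS1}, and the image is infinite cyclic.

Now let $X$ be non-orientable. For a map of finitely generated abelian groups, surjectivity and split surjectivity can be checked after localizing at $2$ and after inverting $2$.

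Since $H_i(X;\Z)=0$ for $i\ge d$, the exact sequence
\[
H_{m+3}(X;\Z)\to ku_m(X,\G)\to ku_{m+2}(X,\G)\to H_{m+2}(X;\Z)
\]
shows that $ku_m(X,\G)\cong K_m(X,\G)$ for $m\ge d-2$. By Lemma~\ref{lem:abp}, $\alpha_m$ is split surjective at $2$ in this range.

Let $\widetilde X$ be the orientation cover of $X$. After inverting $2$, any homology theory on spaces over $X$ identifies the value on $X$ with the deck-invariant summand of the value on $\widetilde X$. Hence $\alpha_m[\frac12]$ for $X$ is a direct summand of $\alpha_m[\frac12]$ for $\widetilde X$. This settles $m\ge d-1$. For $m=d-2$, the cokernel for $\widetilde X$ embeds in $\Z$ by the index. The index of the dual class is the image in $K_d(\widetilde X,\widetilde X\setminus\mathrm{pt})$, identified with $\Z$ by the orientation. The deck transformation reverses the orientation, so it acts on the cokernel by $-1$. The invariant summand of the cokernel therefore vanishes.
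\end{proof}

\subsection{The kernel of the orientation}\label{sec:ker}

Let $\mathfrak a\subset\Om_*(\mathrm{pt})$ be spanned by the even-dimensional manifolds of index zero. The natural sections $s_U$ reduce the twisted Hopkins--Hovey theorem to the untwisted one, with a uniform exponent. The argument is modelled on \cite{CF}.

\begin{lem}\label{lem:HH}
Given $m$ and an even integer $q$, there is $j$ with the following property. If $M$ is a finite complex of dimension at most $m$ and $c\in\Omega^q_{\Spinc}(M)$ vanishes in $K^q(M)$, then $u^jc\in\mathfrak a\cdot\Omega^*_{\Spinc}(M)$.
\end{lem}

\begin{proof}
The theorem of Hopkins and Hovey \cite{HH}, applied to the Spanier--Whitehead dual of $M$, says that $\Omega^*_{\Spinc}(M)\otimes_{\Om_*}K_*\cong K^*(M)$. The ring $K_*$ is obtained from $\Om_*$ by killing $\mathfrak a$ and the odd part, and inverting $u$.

The odd part is annihilated by $u$. Indeed, $\Spinc$-bordism classes are detected by rational characteristic numbers and Stiefel--Whitney numbers \cite[Ch.~XI]{St}. All of these vanish on $S^2\times P$ when $\dim P$ is odd. So an exponent $j$ exists for each individual $c$.

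To make it uniform, we may assume that $M$ is connected. Lift $c$ to a map $M\to\Omega^\infty\Sigma^q\mathcal F$, where $\mathcal F$ is the fibre of $M\Spinc\to KU$. After subtracting from $c$ a constant class, which lies in $\mathfrak a$, the map lands in the identity component. This is an $H$-space with finitely generated homotopy groups, so it has a CW model with finite skeleta. Thus $c$ is pulled back from a universal class on the $m$-skeleton, and an exponent for that class works for all $c$.
\end{proof}

\begin{prop}\label{prop:ker}
There is an integer $j_1$, depending only on $m$ and $d$, such that
\[
u^{j_1}\ker\alpha_m\subset\mathfrak a\cdot\Om_*(X,\G).
\]
\end{prop}

\begin{proof}
We may assume $m\ge0$. Let $Y\simeq X$ be the total space of the sum of $\det TX$ and a trivial bundle. It is orientable. Choose its dimension $e$, depending only on $m$ and $d$, so that $e>2m$ and $e-1-m=2b$ is even.

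Let $z\in\ker\alpha_m$. Represent it by an embedded submanifold $M\subset Y$, with tubular neighbourhood $i\colon U\hookrightarrow Y$. Put
\[
c=u^b[M]-s_U\alpha(u^b[M])\in\Om_{e-1}(U,\G).
\]
Then $\alpha(c)=0$. Since $U\simeq M$, (K2) identifies $c$ with an untwisted class in $\Omega_{\Spinc}^{-2b}(M)$ that vanishes in $K$-theory. By Lemma~\ref{lem:HH}, $u^jc\in\mathfrak a\cdot\Om_*(U,\G)$ with $j=j(m,-2b)$. Finally, naturality of the sections gives
\[
i_*c=u^bz-s_Y\alpha(u^bz)=u^bz .
\]
So we can take $j_1=j+b$.
\end{proof}

\section{Kernel and image of the twisted anomaly map}

We first express curvatures and flat classes in terms of twisted $K$-homology. The main theorems then follow from Section~3 by duality.

\subsection{Curvatures and flat classes}

Part (b) below is the twisted form of the flat index pairing of \cite{APS,Lo}. We include a proof because the statement is needed for the specific functional \eqref{eq:h}.

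\begin{prop}\label{prop:dual}
\begin{enumerate}[label=\textup{(\alph*)}]
\item A $(\dd+H)$-closed form of parity $n$ is the curvature of a class in $\hK^n(X,\hG^{-1})$ if and only if its periods on $K_n(X,\G)$ are integers.
\item For flat $x\in\hK^n(X,\hG^{-1})$ there is a unique $\chi_x\in K_{n-1}(X,\G)^\vee$ such that $h_x(C)=\chi_x(\alpha[C])$ for all closed chains $C$ of dimension congruent to $n-1$ modulo $2$. The map $x\mapsto\chi_x$ is an isomorphism from the group of flat classes onto $K_{n-1}(X,\G)^\vee$. Moreover, $I(x)=0$ if and only if $\chi_x$ vanishes on torsion.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:Kses}, the curvatures are the closed forms whose class lies in the image of $\ch$. This gives (a).

For (b), let $x$ be flat. Then $h_x$ is a bordism invariant. By \eqref{eq:mult}, it satisfies $h_x(uz)=h_x(z)$ and vanishes on $\mathfrak a\cdot\Om_*(X,\G)$. So it vanishes on $\ker\alpha_m$, by Proposition~\ref{prop:ker}. As $\alpha_m$ is onto for large $m$, there is a unique $\chi_x$ as stated.

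The flat classes with $I(x)=0$ are the classes $a(\rho)$ with $\rho$ closed. By \eqref{eq:Kses}, they form the group
\[
\Hom(K_{n-1}(X,\G),\R)\big/\Hom(K_{n-1}(X,\G),\Z).
\]
By \eqref{eq:ha}, $\chi$ maps this group isomorphically onto the characters that vanish on torsion. The image of the flat classes under $I$ is the torsion subgroup. It remains to show that the induced map
\begin{equation}\label{eq:link}
\Tors K^n(X,\G^{-1})\longrightarrow(\Tors K_{n-1}(X,\G))^\vee
\end{equation}
is an isomorphism.

Let $n$ be even and $z\in\Tors K_{n-1}(X,\G)$. By the splitting in Theorem~\ref{thm:C}, $z=\alpha[C]$ for a torsion bordism class $[C]$. Choose $k\geq1$ and a chain $W$ with $\partial W=kC$, and let $M$ be the manifold underlying $C$.

Thicken the finite complex $\overline W$ to a homotopy equivalent compact manifold $W^+$ over $X$. The twist is torsion on $W^+$, so the pullback of $x$ to $W^+$ has a finite rank representative. After a homotopy, which changes no bordism class, the map $W\to X$ factors smoothly through $W^+$. We arrange that $W\to W^+$ is constant along the collar and is the same on the $k$ copies of $M$. Pulling back gives data $(V^\pm,\nabla^\pm,\rho)$ on $W$ as in (K4).

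Since $x$ is flat, $\ch(\nabla^+)-\ch(\nabla^-)=(\dd+H)\rho$ on $W$. The Atiyah--Patodi--Singer theorem and Stokes' theorem give
\[
\ind_{\mathrm{APS}}=k\int_M\widehat A(TM)\,e^\kappa\rho-k\bigl(\bar\eta(D^+)-\bar\eta(D^-)\bigr).
\]
Hence $\chi_x(z)=h_x(C)\equiv-\frac1k\ind_{\mathrm{APS}}$. By (K4), the map \eqref{eq:link} is minus the linking pairing. It is an isomorphism by (K3).

For odd $n$, apply the even case to $S^1\times X$, and use
\[
K_1(S^1\times X,\G)=K_1(X,\G)\oplus\bigl([S^1]\times K_0(X,\G)\bigr).
\]
The flat classes that vanish on $\{0\}\times X$ correspond to the characters that vanish on the first summand. So $x\mapsto\chi_x$ is again an isomorphism, and therefore so is \eqref{eq:link}.
\end{proof}

\subsection{Injectivity and the kernel}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The component of $\widehat Ae^\zeta$ in degree $2j\ge0$ is nonzero, since it takes the value $1$ on $u^j$. So the curvature of $\hP^n(x)$ vanishes exactly when the components of $R(x)$ of degree at most $n$ vanish. If $n\ge d-1$, these are all its components, by parity. Proposition~\ref{prop:dual}(b) then gives
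\[
\ker\hP^n\cong(\coker\alpha_{n-1})^\vee\qquad(n\ge d-1).
\]
With Theorem~\ref{thm:C}, this proves (ii) and the injectivity of $\hP^n$ in (i).

We turn to the splittings in (i). By (K3) and Proposition~\ref{prop:dual}(b), there is an exact sequence
\[
0\to(\Tors K_{n-1}(X,\G))^\vee\to K^n(X,\G^{-1})\to\Hom(K_n(X,\G),\Z)\to0 .
\]
The map $\Phi^n$ carries it to \eqref{eq:IOses}, acting on the outer terms by the duals of $\alpha_{n-1}$ and $\alpha_n$. For $n\ge d$, both duals have left inverses, by Theorem~\ref{thm:C}. Both sequences split, because their right terms are free. So $\Phi^n$ is a triangular matrix whose diagonal entries have left inverses. Hence it has a left inverse $\psi$.

The subgroup $A_0=\im a$ of $\hK^n(X,\hG^{-1})$ is divisible. Thus $\hK^n(X,\hG^{-1})\cong A_0\oplus K^n(X,\G^{-1})$, with second projection $I$. By divisibility again, the first projection extends along the injection $\hP^n$ to a homomorphism $\psi_0\colon\IO^n(X,\hG)\to A_0$. Together with the composite of $\psi$ and the quotient map $\IO^n\to(I\Om)^n$, this gives a left inverse of $\hP^n$.

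For (iii), let $\rho\in\Omega^{n+1}(X)$. The curvature $(\dd+H)\rho$ of $a(\rho)$ has no component of degree at most $n$. By \eqref{eq:ha}, $h_{a(\rho)}$ vanishes on $(n-1)$-chains. So $\hP^n(a(\rho))=0$, while $a(\rho)\ne0$ whenever $\dd\rho\neq0$. If $n+2\le d$, then $\dd$ is injective on an infinite-dimensional subspace of $\Omega^{n+1}(X)$.

For (iv), suppose $\hP^n(x)=0$ and $\dim Y\le n$. Then $\hP^n(f^*x)=f^*\hP^n(x)=0$, so $f^*x=0$ by (i). Conversely, suppose that all these pullbacks vanish. Taking $Y=\R^i$ for $i\le n$ shows that the curvature of $\hP^n(x)$ vanishes. Taking for $Y$ the components of a closed $(n-1)$-chain shows that $h_x$ vanishes on that chain.
\end{proof}

\subsection{The image}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By \eqref{eq:mult}, $\hP^{n+2j}(x)$ is multiplicative and $u^j\hP^{n+2j}(x)=\hP^n(x)$. This gives one inclusion for all $j$.

Choose $j_0$ so that $n+2j_0\ge d$ and $j_0\ge j_1$, where $j_1$ is given by Proposition~\ref{prop:ker} for $m=n-1$. Let $j\ge j_0$, put $q=n+2j$, and let $y=(\omega,h)\in\mathrm{Mult}^q(X,\hG)$.

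The component of $\omega$ of form degree $i$ is a homomorphism $\Om_{q-i}(\mathrm{pt})\to\Omega^i(X)$, which is zero unless $q-i$ is even. Since $y$ is multiplicative, it factors through the index. Therefore $\omega=\{\sigma\otimes\widehat Ae^\zeta\}^{(q)}$ for a form $\sigma$ of parity $n$. We have
\[
0=D_H\omega=\{(\dd+H)\sigma\otimes\widehat Ae^\zeta\}^{(q+1)},
\]
and $q\ge d$, so $(\dd+H)\sigma=0$. For each closed $q$-chain $C$, the number $\langle\sigma,C\rangle=\langle\cw(C),\omega\rangle$ is an integer. As $\alpha_q$ is onto, Proposition~\ref{prop:dual}(a) provides $x$ with $R(x)=\sigma$.

Now $y-\hP^q(x)=(0,h')$ is multiplicative. So $h'$ vanishes on the part of $\mathfrak a\cdot\Om_*(X,\G)$ of degree $q-1$. By Proposition~\ref{prop:ker}, the character $z\mapsto h'(u^jz)$ of $\Om_{n-1}(X,\G)$ factors through $\im\alpha_{n-1}$. It extends to $K_{n-1}(X,\G)$, because $\RZ$ is divisible. By Proposition~\ref{prop:dual}(b), the extension is $\chi_{x'}$ for a flat class $x'$. Thus $u^jy=\hP^n(x+x')$, which proves the first assertion.

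Finally, let $(y_{n+2j})_{j\ge0}$ be an element of the inverse limit. By the first assertion, applied in each degree, $y_{n+2j}=\hP^{n+2j}(x_j)$ for some $x_j$. By \eqref{eq:mult} and Theorem~\ref{thm:A}(i), $x_j$ is unique and independent of $j$ once $n+2j\ge d$. This class is the unique preimage of the given element.
\end{proof}

\begin{rmk}\label{rmk:counter}
Multiplicativity in degree $n$ alone does not characterize the image. Let $X=\R\mathrm P^2$ with the trivial twist. The cell structure gives an $\Om_*$-linear map
\[
\delta\colon\Om_m(X)\longrightarrow\Om_m(X,\R\mathrm P^1)=\Om_{m-2}(\mathrm{pt}),
\]
whose image is the subgroup annihilated by $2$. The first element of order $2$ in $\Om_*(\mathrm{pt})$ occurs in degree $10$ \cite{BG}. Choose a character $\lambda$ of $\Om_{10}(\mathrm{pt})$ that is nonzero on it.

Then $y=(0,\lambda\delta)\in\IO^{13}(X)$ is nonzero. Since $\delta=0$ for $m<12$, we have $[P]y=0$ whenever $\dim P>0$. In particular $y$ is multiplicative and $uy=0$. If $y=\hP^{13}(x)$, then $\hP^{11}(x)=uy=0$. Theorem~\ref{thm:A}(i) would then give $x=0$, a contradiction.
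\end{rmk}

\begin{thebibliography}{ABG}
\small
\bibitem[ABG]{ABG} M. Ando, A. J. Blumberg and D. Gepner, \emph{Twists of $K$-theory and TMF}, Proc. Sympos. Pure Math. 81 (2010), 27--63.
\bibitem[ABP]{ABP} D. W. Anderson, E. H. Brown and F. P. Peterson, \emph{The structure of the Spin cobordism ring}, Ann. of Math. 86 (1967), 271--298.
\bibitem[APS]{APS} M. F. Atiyah, V. K. Patodi and I. M. Singer, \emph{Spectral asymmetry and Riemannian geometry I--III}, Math. Proc. Cambridge Philos. Soc. 77 (1975), 43--69; 78 (1975), 405--432; 79 (1976), 71--99.
\bibitem[AS1]{AS1} M. F. Atiyah and G. Segal, \emph{Twisted $K$-theory}, arXiv:math/0407054.
\bibitem[AS2]{AS2} M. F. Atiyah and G. Segal, \emph{Twisted $K$-theory and cohomology}, in: Inspired by S. S. Chern, World Scientific, 2006, 5--43.
\bibitem[BG]{BG} A. Bahri and P. Gilkey, \emph{The eta invariant, $\mathrm{Pin}^c$ bordism, and equivariant $\Spinc$ bordism for cyclic $2$-groups}, Pacific J. Math. 128 (1987), 1--24.
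\bibitem[BM]{BM} M.-T. Benameur and M. Maghfoul, \emph{Differential characters in $K$-theory}, Differential Geom. Appl. 24 (2006), 417--432.
\bibitem[CF]{CF} P. E. Conner and E. E. Floyd, \emph{The relation of cobordism to $K$-theories}, Lecture Notes in Math. 28, Springer, 1966.
\bibitem[CW]{CW} A. L. Carey and B.-L. Wang, \emph{Thom isomorphism and push-forward map in twisted $K$-theory}, J. K-Theory 1 (2008), 357--393.
\bibitem[FH]{FH} D. S. Freed and M. J. Hopkins, \emph{Reflection positivity and invertible topological phases}, Geom. Topol. 25 (2021), 1165--1330.
\bibitem[FM]{FM} D. S. Freed and R. B. Melrose, \emph{A mod $k$ index theorem}, Invent. Math. 107 (1992), 283--299.
\bibitem[FR]{FR} F. Ferrari Ruffino and J. C. Rocha Barriga, \emph{Twisted differential $K$-characters and D-branes}, arXiv:2009.04223.
\bibitem[HH]{HH} M. J. Hopkins and M. A. Hovey, \emph{Spin cobordism determines real $K$-theory}, Math. Z. 210 (1992), 181--196.
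\bibitem[Hi]{Hi} N. Higson, \emph{An approach to $\Z/k$-index theory}, Internat. J. Math. 1 (1990), 189--210.
\bibitem[HJ]{HJ} F. Hebestreit and M. Joachim, \emph{Twisted Spin cobordism and positive scalar curvature}, J. Topol. 13 (2020); arXiv:1311.3164.
\bibitem[HL]{HL} F. Han and Y. Li, \emph{Differential models for the Anderson dual to twisted $\Spinc$-bordism and a twisted anomaly map}, arXiv:2510.27286.
\bibitem[Kh]{Kh} M. Khorami, \emph{A universal coefficient theorem for twisted $K$-theory}, J. Topol. 4 (2011); arXiv:1001.4790.
\bibitem[Ko]{Ko} U. Koschorke, \emph{Infinite dimensional $K$-theory and characteristic classes of Fredholm bundle maps}, Proc. Sympos. Pure Math. 15 (1970), 95--133.
\bibitem[Lo]{Lo} J. Lott, \emph{$\RZ$ index theory}, Comm. Anal. Geom. 2 (1994), 279--311.
\bibitem[MS]{MS} J. P. May and J. Sigurdsson, \emph{Parametrized homotopy theory}, Amer. Math. Soc., 2006.
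\bibitem[Pa]{Pa} B. Park, \emph{Geometric models of twisted differential $K$-theory I}, J. Homotopy Relat. Struct. 13 (2018), 143--167.
\bibitem[Po]{Po} I. R. Porteous, \emph{Simple singularities of maps}, Lecture Notes in Math. 192, Springer, 1971, 286--307.
\bibitem[Ro]{Ro} J. Rosenberg, \emph{Continuous-trace algebras from the bundle theoretic point of view}, J. Austral. Math. Soc. 47 (1989), 368--381.
\bibitem[RS]{RS} J. Rosenberg and C. Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized $K$-functor}, Duke Math. J. 55 (1987), 431--474.
\bibitem[SS]{SS} J. Simons and D. Sullivan, \emph{Characters for complex bundles and their connections}, preprint, 2018.
\bibitem[St]{St} R. E. Stong, \emph{Notes on cobordism theory}, Princeton University Press, 1968.
\bibitem[ST]{ST} S. Stolz and P. Teichner, \emph{Supersymmetric field theories and generalized cohomology}, Proc. Sympos. Pure Math. 83 (2011), 279--340.
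\bibitem[Wa]{Wa} B.-L. Wang, \emph{Geometric cycles, index theory and twisted $K$-homology}, J. Noncommut. Geom. 2 (2008), 497--552.
\bibitem[Ya]{Ya} M. Yamashita, \emph{Differential models for the Anderson dual to bordism theories and invertible QFT's, II}, J. G\"okova Geom. Topol. 16 (2023), 65--97.
\bibitem[YY]{YY} M. Yamashita and K. Yonekura, \emph{Differential models for the Anderson dual to bordism theories and invertible QFT's, I}, J. G\"okova Geom. Topol. 16 (2023), 1--64.
\end{thebibliography}

\end{document}
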